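\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\sc Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Homogeneous and circular operators]{Homogeneous operators without an associated representation, and a proof of Gellar's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An atomic homogeneous operator with no associated projective representation of the M\"obius group is constructed, which settles a problem of Bagchi and Misra. It is obtained from the elementary homogeneous bundles of Kor\'anyi and Misra by letting their parameter vary over the disc. For the rotation group the opposite is proved: every circular operator on a separable Hilbert space is strongly circular, as conjectured by Gellar.
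\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $G$ be the M\"obius group of the unit disc $\D$. All Hilbert spaces will be complex and separable. An operator $T$ on $\cH$ with spectrum in $\overline{\D}$ is {\em homogeneous} if for each $g\in G$ one can find a unitary $U_g$ with
\begin{equation}\label{hom}
U_g^*\,T\,U_g=g(T).
\end{equation}
No relation between the various $U_g$ is required. If they can be chosen so that $g\mapsto U_g$ is Borel and $U_gU_h$ is always a scalar multiple of $U_{gh}$, then $U$ is an {\em associated projective representation} and $T$ is an {\em associator}. Similarly, an operator is {\em circular} if \eqref{hom} can be solved for every rotation $g$, and {\em strongly circular} if the solutions can be chosen to form a strongly continuous representation of the circle group $\T$. The latter means that $T$ is a {\em block shift}: $\cH=\bigoplus_{n\in\mathbb Z}\cH(n)$ with $T\cH(n)\subseteq\cH(n+1)$.

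The classification theorems of \cite{BM2,H,KM} all depend on a group representation. Bagchi and Misra \cite{BM2} proved that irreducible homogeneous operators are associators. In the Cowen--Douglas class a representation of the universal cover of $G$ exists without irreducibility (cf.\ \cite{KM}). A direct sum of associators with different multipliers need not be an associator. One therefore calls a homogeneous operator {\em atomic} if it is not the direct sum of two homogeneous operators, and asks whether every atomic homogeneous operator is an associator. This problem goes back to \cite{BM1} and is recorded as open in \cite{MS} and \cite{BHM}. The corresponding problem for rotations is older. Gellar \cite{Ge} conjectured that circular operators are strongly circular. The irreducible case is in \cite{AHHK}; see \cite{GKT} for recent work on reducible operators.

In this article we settle both problems, along with two further questions arising from the list in \cite{BM1}. We show that
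\begin{enumerate}
\item[(a)] there is an atomic homogeneous operator, even a subnormal contraction, which is not an associator (Theorem \ref{main});
\item[(b)] there is a homogeneous operator which is not a direct integral of atomic ones (Theorem \ref{integral});
\item[(c)] there is an irreducible homogeneous operator which is polynomially bounded but not similar to a contraction (Theorem \ref{halmos});
\item[(d)] every circular operator, and so every homogeneous operator, is a block shift (Theorem \ref{gellar}).
\end{enumerate}

The idea behind (a)--(c) is that of Kor\'anyi and Misra \cite{KM}. They couple homogeneous line bundles of consecutive weights by a matrix $Y$, compare the sections of the resulting bundle with a sum of weighted Bergman spaces through a triangular operator, and read off equivalence and irreducibility of the multiplication operator from $Y$. We let $Y$ be an operator-valued {\em function} on the disc. The unitaries in \eqref{hom} then correspond to the symmetries of this function, and those can be prescribed.

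In the language of operator algebras, (d) is a vanishing theorem for $2$-cocycles, of the kind studied by Connes and Takesaki \cite{CT} and Sutherland \cite{Su}. We prove it directly. Passing to infinite multiplicity and looking for invariant projections are standard devices of that theory.

We write $N(T)=\{T,T^*\}'$ and use freely the comparison theory of projections and the theory of traces \cite[Chapter V]{Ta}. We also use the following consequence of the measurable selection theorem \cite[Section IV.8]{Ta}.
\begin{enumerate}
\item[(S)] If two bounded measurable fields of operators over a standard measure space are unitarily equivalent at almost every point, then their direct integrals are equivalent by a decomposable unitary.
\end{enumerate}

\section{Holomorphic bundles with a variable parameter}
Let $dA$ be area measure on $\D$ and let
$$\cL=L^2(dA)\oplus L^2\big((1-|z|^2)^2dA\big).$$
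We write its elements as $f=(f_0,f_1)$. The formula
$$(D_{g^{-1}}f)_j=(g')^{1+j}\,f_j\circ g,\qquad j=0,1,$$
defines a unitary representation $D$ of $G$ on $\cL$. The holomorphic elements of $\cL$ form the invariant subspace $\mathbf A=\mathbb A^{(1)}\oplus\mathbb A^{(2)}$, where the reproducing kernel of $\mathbb A^{(\lambda)}$ is a multiple of $(1-z\bar w)^{-2\lambda}$.

By a {\em parameter} on a Hilbert space $\cK$ we mean a bounded, strongly continuous function $Y:\D\to B(\cK)$ with $Y(z)\geq I$ for all $z$. We denote by $N(Y)$ the commutant of the set of its values. Let $\cH_Y$ be the space of all $f\in\cL\otimes\cK$ which satisfy, as distributions,
\begin{equation}\label{dbar}
\bar\partial f_0=0,\qquad \bar\partial f_1=(1-|z|^2)^{-2}\,Y f_0 .
\end{equation}
Let $T_Y$ be multiplication by $z$ on $\cH_Y$. Since $1-|g(z)|^2=|g'(z)|(1-|z|^2)$, we have
\begin{equation}\label{cov}
(D_{g^{-1}}\otimes I)\,\cH_Y=\cH_{Y\circ g},\qquad (I\otimes V)\,\cH_Y=\cH_{VYV^*}
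\end{equation}
for $g\in G$ and unitary $V$.

\subsection{\sc The trivialization}
Define, as a weak integral,
$$\Theta(z)=\frac1\pi\int_\D\frac{Y(w)\,dA(w)}{(z-w)(1-\bar wz)^2}.$$
Since $1/\pi z$ is a fundamental solution of $\bar\partial$, we have $\bar\partial\Theta=(1-|z|^2)^{-2}Y$. The substitution $w=(z-u)/(1-\bar zu)$ gives
$$\int_\D\frac{dA(w)}{|z-w|\,|1-\bar wz|^2}=\frac1{1-|z|^2}\int_\D\frac{dA(u)}{|u|\,|1-\bar zu|}.$$
The last integral is bounded in $z$, because $|1-\bar zu|\geq\max(1-|u|,|u-z|)$. So $(1-|z|^2)\|\Theta(z)\|$ is bounded, and multiplication by
$$\Gamma(z)=\begin{pmatrix}I&0\\ \Theta(z)&I\end{pmatrix}$$
is a bounded invertible operator $\Gamma$ on $\cL\otimes\cK$. By Weyl's lemma, \eqref{dbar} holds if and only if $f_0$ and $f_1-\Theta f_0$ are holomorphic. Thus $\cH_Y=\Gamma(\mathbf A\otimes\cK)$, and we have proved the following.

\begin{Proposition}\label{similar}
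The space $\cH_Y$ is closed, and $T_Y$ is a subnormal contraction similar to multiplication by $z$ on $\mathbf A\otimes\cK$. In particular, every point of $\D$ is an eigenvalue of $T_Y^*$, and the eigenvectors span a dense subspace.
\end{Proposition}

When $Y$ is a constant matrix, $\Theta(z)=\bar z(1-|z|^2)^{-1}Y$. The action of $G$, transferred by $\Gamma$, is then given by the multiplier of the two-step elementary bundle $E^{(1,-Y)}$ of \cite{KM}.

\subsection{\sc Intertwining operators}
If $V\in N(Y)$, then $\cH_Y$ reduces $I\otimes V$, and the restriction lies in $N(T_Y)$. This restriction determines $V$, since $f_0$ can be any constant vector.

\begin{Proposition}\label{commutant}
The map $V\mapsto(I\otimes V)|_{\cH_Y}$ is a $*$-isomorphism of $N(Y)$ onto $N(T_Y)$. Every unitary $X$ with $XT_Y=T_{Y'}X$ is the restriction of $I\otimes V$ for a unique unitary $V$, and $VY(z)V^*=Y'(z)$ for all $z$.
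\end{Proposition}

\begin{proof}
The second statement follows from the first, applied to $Y\oplus Y'$. For the first we have to prove surjectivity. Let $X\in N(T_Y)$ be self-adjoint. The operator $\Gamma^{-1}X\Gamma$ on $\mathbf A\otimes\cK$ commutes with multiplication by $z$. As the polynomials are dense, it is multiplication by a holomorphic operator matrix $\Phi(z)=(\Phi_{ij}(z))_{i,j=0,1}$.

The entry $\Phi_{01}$ multiplies $\mathbb A^{(2)}\otimes\cK$ boundedly into $\mathbb A^{(1)}\otimes\cK$. Evaluation at $z$ has norm proportional to $(1-|z|^2)^{-\lambda}$ on $\mathbb A^{(\lambda)}$. Testing on reproducing kernels therefore gives $\|\Phi_{01}(z)\|\leq c\,(1-|z|^2)$, and $\Phi_{01}=0$ by the maximum principle. So $X$ is multiplication by the lower triangular matrix $\Psi=\Gamma\Phi\Gamma^{-1}$, whose diagonal entries are $\Phi_{00}$ and $\Phi_{11}$.

On $\cK\oplus\cK$ put $\langle\xi,\xi'\rangle_z=\langle\xi_0,\xi_0'\rangle+(1-|z|^2)^2\langle\xi_1,\xi_1'\rangle$. Let $f,h\in\cH_Y$. Since $\langle Xz^mf,z^nh\rangle=\langle z^mf,Xz^nh\rangle$, the integrable function
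$$\langle\Psi(z)f(z),h(z)\rangle_z-\langle f(z),\Psi(z)h(z)\rangle_z$$
annihilates every $z^m\bar z^n$, and so it vanishes almost everywhere. Take $f=\Gamma\xi$ and $h=\Gamma\xi'$, with $\xi,\xi'$ in a countable dense set of constant vectors. We find that $\Psi(z)$ is self-adjoint for $\langle\cdot,\cdot\rangle_z$ for almost all $z$. Being triangular, it is diagonal with self-adjoint entries. These entries are holomorphic, so they are constants $V_0,V_1$.

As $X$ preserves \eqref{dbar}, we have $V_1Y(z)=Y(z)V_0$ almost everywhere, and by continuity everywhere. Subtracting the adjoint equation, we see that $V_1-V_0$ anticommutes with $Y(z)$. Hence it commutes with $Y(z)^2$, and so with the positive square root $Y(z)$. Since $Y(z)$ is invertible, $V_1=V_0\in N(Y)$.
\end{proof}

\begin{Theorem}\label{dictionary}
The unitaries satisfying \eqref{hom} for $T=T_Y$ are exactly the restrictions to $\cH_Y$ of the operators $D_g\otimes V_g$, where $V_g$ is unitary and
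\begin{equation}\label{sym}
V_g\,Y(z)\,V_g^*=Y(gz),\qquad z\in\D .
\end{equation}
The operator $T_Y$ is an associator if and only if \eqref{sym} is satisfied by a Borel projective representation $V$ of $G$.
\end{Theorem}

\begin{proof}
Conjugation by $D_g^{-1}$ turns multiplication by $z$ into multiplication by $g(z)$. By \eqref{cov}, therefore, $U_g$ satisfies \eqref{hom} if and only if $X_g=(D_g^{-1}\otimes I)U_g$ intertwines $T_Y$ with $T_{Y\circ g}$. Proposition \ref{commutant} now gives the first statement. Since $D$ is a continuous representation, $U$ is multiplicative up to scalars if and only if $V$ is, and $U$ is Borel if $V$ is. Conversely, $V$ is Borel if $U$ is, because the first component of $X_g\Gamma(\xi,0)$ is the constant $V_g\xi$.
\end{proof}

\section{Construction of an operator without associated representation}
Let $T$ and $U_g$ satisfy \eqref{hom}. Since $N(g(T))=N(T)$, the unitary $U_g$ normalizes $N(T)$. For a projection $e\in N(T)$, let $T_e$ be the restriction of $T$ to the range of $e$. Then $T_e\cong T_{e'}$ if and only if $e\sim e'$ in $N(T)$, and $U_g$ carries $g(T_e)$ to $T_{U_geU_g^*}$. Hence
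\begin{equation}\label{summand}
g(T_e)\cong T_e\quad\text{if and only if}\quad U_geU_g^*\sim e .
\end{equation}

\begin{Lemma}\label{atomic}
A homogeneous operator $T$ is atomic if and only if $N(T)$ is commutative and $0,I$ are its only projections that commute with all the $U_g$.
\end{Lemma}

\begin{proof}
Equivalent projections of a commutative algebra are equal, so the conditions are sufficient by \eqref{summand}. Let $T$ be atomic. The second condition is then clear. Applied to the central projections of the type decomposition, it shows that $N(T)$ is properly infinite, or of type ${\rm II}_1$, or of type ${\rm I}_n$ with $n<\infty$. In the first case choose $e\sim I-e\sim I$. In the other two choose $e$ with centre-valued trace $1/2$ and $1/n$ respectively. Every automorphism of $N(T)$ preserves the equivalence classes of $e$ and $I-e$. By \eqref{summand}, only type ${\rm I}_1$ is possible.
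\end{proof}

\subsection{\sc An action of a surface group}
Let $\Lambda\subset G$ be the covering group of a compact Riemann surface of genus two. It has generators $a_1,b_1,a_2,b_2$ and the single relation $[a_1,b_1][a_2,b_2]=1$, where $[a,b]=aba^{-1}b^{-1}$.

Fix a closed subgroup $C\neq\{1\}$ of $\T$. Let $\Omega=C^{\mathbb Z}$, with the shift $(\sigma\omega)_k=\omega_{k+1}$. On $\cK_0=L^2(\Omega\times C)$, taken with Haar measure, define unitaries $u,v$ by
$$(uf)(\omega,\zeta)=f(\sigma\omega,\omega_0\zeta),\qquad (vf)(\omega,\zeta)=\zeta f(\omega,\zeta).$$
For $\psi\in L^\infty(\Omega)$ we have
\begin{equation}\label{uv}
u\psi u^*=\psi\circ\sigma,\qquad v\psi v^*=\psi,\qquad uvu^*=\omega_0\,v .
\end{equation}
Let $Q$ be the commutant of $L^\infty(\Omega)$ on $\cK_0$. Both $u$ and $v$ normalize $Q$, and they induce commuting automorphisms because $\omega_0$ is central in $Q$. For $\gamma\in\Lambda$ put $v_\gamma=u^kv^l$, where $k$ and $l$ are the exponent sums of $a_1$ and $b_1$ in $\gamma$. Then $\beta_\gamma=\Ad v_\gamma$ is an action of $\Lambda$ on $Q$.

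\begin{Lemma}\label{obstruction}
Suppose that there are measurable functions $\psi_\gamma:\Omega\to U(n)$ such that $\rho(\gamma)=\psi_\gamma v_\gamma$ is a projective representation of $\Lambda$ on $\cK_0\otimes\mathbb C^n$. Then $\zeta^n=1$ for all $\zeta\in C$.
\end{Lemma}

\begin{proof}
Write $\varphi=\psi_{a_1}$ and $\psi=\psi_{b_1}$. By \eqref{uv}, the relation of $\Lambda$ gives
$$\omega_0\,\varphi\,(\psi\circ\sigma)\,\varphi^{-1}\psi^{-1}\,[\psi_{a_2},\psi_{b_2}]=cI$$
with a constant $c$. Taking determinants, we see that $\delta=\det\psi$ is an eigenvector of the unitary $\delta\mapsto\omega_0^n\,(\delta\circ\sigma)$ on $L^2(\Omega)$. This unitary permutes the characters of $\Omega$, and its $k$-th power sends $\chi$ to $\omega_0^n\cdots\omega_{k-1}^n\,(\chi\circ\sigma^k)$. If $\omega_0^n$ is not identically $1$, the number of coordinates on which this character depends tends to infinity with $k$. Then all orbits are infinite, and there is no eigenvector.
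\end{proof}

\subsection{\sc The induced parameter}
Choose $r>0$ so that the $\Lambda$-translates of $\{|z|<r\}$ are disjoint. Choose non-zero continuous functions $\chi_0,\chi_1,\ldots$ with disjoint supports in $\{|z|\leq r/2\}$, such that $0\leq\chi_j\leq1$ for $j\geq1$. We require that $0\leq\chi_0\leq2$, that $\chi_0(z)=2$ exactly for $z=0$, and that $(\chi_0-1)_+$ is not invariant under any non-trivial rotation. Let $q_1,q_2,\ldots$ be projections generating $Q$, and put
$$b=\chi_0I+\sum_{j\geq1}2^{-j}\chi_jq_j,\qquad Y_0(z)=I+\sum_{\gamma\in\Lambda}\beta_\gamma\big(b(\gamma^{-1}z)\big).$$
Then $Y_0$ is a parameter, its values generate $Q$, and $Y_0(\gamma z)=\beta_\gamma(Y_0(z))$. Moreover
$$(Y_0(z)-2I)_+=\mu(z)I,\qquad \mu=\sum_{\gamma}(\chi_0-1)_+\circ\gamma^{-1}.$$
The stabilizer of $\mu$ in $G$ is exactly $\Lambda$. Indeed, if $\mu\circ g=\mu$, then $g(0)=\gamma(0)$ for some $\gamma\in\Lambda$, and $\gamma^{-1}g$ is a rotation preserving $(\chi_0-1)_+$.

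Let $F\subset G$ be a Borel set of representatives for $G/\Lambda$, with the restriction of Haar measure. For $g\in G$ and $s\in F$ write
$$gs=(g\cdot s)\,\kappa(g,s),\qquad g\cdot s\in F,\quad\kappa(g,s)\in\Lambda .$$
Since $G$ is unimodular, the bijections $s\mapsto g\cdot s$ of $F$ and
\begin{equation}\label{coordinates}
G\times F\to F\times\Lambda\times F,\qquad (g,s)\mapsto\big(g\cdot s,\kappa(g,s),s\big),
\end{equation}
preserve measure. On $\cK=L^2(F,\cK_0)$ we define a parameter $Y$ and unitaries $V_g^0$ by
$$(Y(z)f)(s)=Y_0(s^{-1}z)f(s),\qquad (V^0_gf)(g\cdot s)=v_{\kappa(g,s)}f(s).$$

\begin{Proposition}\label{induced}
We have $N(Y)=L^\infty(F\times\Omega)$, and $T_Y$ is an atomic homogeneous operator.
\end{Proposition}

\begin{proof}
The operator $(Y(z)-2I)_+$ is multiplication by $s\mapsto\mu(s^{-1}z)$. As $z$ runs through a countable dense set, these functions separate the points of $F$, and so they generate $L^\infty(F)$. Hence each element of $N(Y)$ is decomposable over $F$. Almost all its fibres commute with all values of $Y_0$, that is, they lie in $Q'=L^\infty(\Omega)$. This determines $N(Y)$.

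With $\kappa=\kappa(g,s)$ we have
$$v_\kappa Y_0(s^{-1}z)v_\kappa^*=Y_0(\kappa s^{-1}z)=Y_0\big((g\cdot s)^{-1}gz\big).$$
So $V^0_g$ satisfies \eqref{sym}, and $T_Y$ is homogeneous.

Suppose a projection $e\in N(Y)$, with fibres $e(s)\in L^\infty(\Omega)$, commutes with all $V_g^0$. By \eqref{coordinates} and Fubini's theorem, $e(t)=\beta_\gamma(e(s))$ for all $\gamma$ and almost all $(t,s)$. Thus $e(s)$ is essentially independent of $s$ and invariant under $\sigma$. The shift is ergodic, so $e$ is $0$ or $I$. Lemma \ref{atomic} now applies, through Proposition \ref{commutant} and Theorem \ref{dictionary}.
\end{proof}

We can now solve the problem of Bagchi and Misra.

\begin{Theorem}\label{main}
The subnormal contraction $T_Y$ is homogeneous and atomic, but it has no associated projective representation. If $C=\T$, then no finite direct sum of copies of $T_Y$ has one.
\end{Theorem}

\begin{proof}
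Suppose that the sum of $n$ copies is an associator. Its parameter is $Y\otimes I_n$, so by Theorem \ref{dictionary} there is a Borel projective representation $V$ on $\cK\otimes\mathbb C^n$ satisfying \eqref{sym}. We descend from $G$ to $\Lambda$ by the argument of Mackey's imprimitivity theorem \cite{Ma}.

The unitary $V_g(V_g^0\otimes I_n)^*$ lies in $N(Y\otimes I_n)=L^\infty(F\times\Omega)\otimes M_n$ and is Borel in $g$. So, for almost all $g$, it is given by a $U(n)$-valued function $w(g,t,\omega)$ which is jointly measurable. Put
$$W(t,\gamma,s)=w(t\gamma s^{-1},t,\cdot)\,v_\gamma .$$
Then $(V_gf)(g\cdot s)=W(g\cdot s,\kappa(g,s),s)f(s)$. Write $\equiv$ for equality up to a scalar factor. By \eqref{coordinates} and Fubini's theorem, $V_gV_h\equiv V_{gh}$ implies that for almost all $(x,t,s)\in F^3$,
\begin{equation}\label{groupoid}
W(x,\gamma,t)\,W(t,\gamma',s)\equiv W(x,\gamma\gamma',s)\qquad\text{for all }\gamma,\gamma'\in\Lambda .
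\end{equation}
Fix one such triple and set $\rho(\gamma)=W(t,1,s)^{-1}W(t,\gamma,s)$. Using \eqref{groupoid} for the pairs $(\gamma,1)$ and $(\gamma,\gamma')$, we get
$$W(x,\gamma,s)\,\rho(\gamma')\equiv W(x,\gamma,t)\,W(t,\gamma',s)\equiv W(x,\gamma\gamma',s).$$
Hence
$$W(x,1,s)\rho(\gamma)\rho(\gamma')\equiv W(x,\gamma\gamma',s)\equiv W(x,1,s)\rho(\gamma\gamma').$$
So $\rho$ is a projective representation of $\Lambda$. It has the form required in Lemma \ref{obstruction}, and therefore $\zeta^n=1$ on $C$. This is false for $n=1$, and it is false for every $n$ if $C=\T$.
\end{proof}

\begin{Remark}
It does not help to allow unitary representations of the universal cover of $G$ in \eqref{hom}. The centre would act by elements of $N(T_Y)$ commuting with all $U_g$. These are scalars by Lemma \ref{atomic}, so we would obtain a projective representation of $G$.
\end{Remark}

\section{Two further constructions}
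\subsection{\sc Direct integrals of atomic operators}
We recall some facts about Voiculescu's free Gaussian functor \cite[Section 2.6]{VDN}. Let $\mathcal R$ be an infinite-dimensional real Hilbert space and let $\cK$ be the full Fock space of its complexification. For $\xi\in\mathcal R$, let $s(\xi)$ be the sum of the left creation operator of $\xi$ and its adjoint. Define $s'(\xi)$ in the same way from the right creation operator. Both have norm $2\|\xi\|$. The $s(\xi)$ generate a copy $P(\mathcal R)$ of the free group factor $L(\mathbb F_\infty)$, and the $s'(\xi)$ generate its commutant. Orthogonal sums of spaces $\mathcal R$ correspond to free products of the algebras $P(\mathcal R)$.

We also need the theorem of Ozawa and Popa \cite{OP}: {\em the unitaries of $L(\mathbb F_\infty)$ which normalize a diffuse amenable von Neumann subalgebra generate an amenable algebra.}

Let $L^2_{\mathbb R}(\D)$ be the real $L^2$ space of hyperbolic area. Let $\xi_z$ be the normalized indicator function of the hyperbolic disc with centre $z$ and radius $1$, and let $\mathcal R$ be the closed span of the $\xi_z$. Put
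$$Y(z)=3I+s'(\xi_z).$$
This is a parameter with $N(Y)=P(\mathcal R)$. The natural action of $G$ on $\mathcal R$ gives a unitary representation $V$ on $\cK$ which satisfies \eqref{sym}.

\begin{Theorem}\label{integral}
For this parameter, $T_Y$ is an associator which is not a direct integral of atomic homogeneous operators.
\end{Theorem}

\begin{proof}
It is an associator by Theorem \ref{dictionary}. We identify $N(T_Y)$ with $P=P(\mathcal R)$. Suppose $T_Y\cong\int^\oplus T_x\,dx$ with atomic homogeneous $T_x$, and let $\mathcal D\subseteq P$ be the diagonal algebra. The elements of $\mathcal A=\mathcal D'\cap P$ are decomposable with fibres in $N(T_x)$, so $\mathcal A$ is commutative by Lemma \ref{atomic}. As it contains $\mathcal D$, it is maximal abelian in the ${\rm II}_1$ factor $P$. In particular it is diffuse.

By (S), for each $g$ there is a solution of \eqref{hom} which commutes with $\mathcal D$ and hence normalizes $\mathcal A$. By Theorem \ref{dictionary}, this gives a unitary $w_g\in P$ such that $w_gV_g$ normalizes $\mathcal A$.

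Let $\Lambda_0\subset G$ be a discrete subgroup, free on two generators $a,b$, with fundamental domain $\Delta\subset\D$. The algebra $P(L^2_{\mathbb R}(\D))$ is the free product of the algebras $P(L^2_{\mathbb R}(\gamma\Delta))$, which $\Lambda_0$ permutes. Hence
$$P\rtimes\Lambda_0\subseteq P(L^2_{\mathbb R}(\D))\rtimes\Lambda_0\cong P(L^2_{\mathbb R}(\Delta))*L(\Lambda_0)\cong L(\mathbb F_\infty).$$
Let $\ell_\gamma$ be the canonical unitaries of the crossed product. Then $w_a\ell_a$ and $w_b\ell_b$ normalize $\mathcal A$. A non-trivial reduced word in these two unitaries lies in some $P\ell_\gamma$ with $\gamma\neq1$, and so has trace zero. They therefore generate a copy of $L(\mathbb F_2)$. This cannot lie in a finite amenable algebra, which contradicts the theorem of Ozawa and Popa.
\end{proof}

\subsection{\sc Polynomially bounded operators}
Let $\lambda$ be the left regular representation of $G$ on $\cK=L^2(G)$. The operators $\lambda_k$, with $k$ a rotation, and multiplication by $s\mapsto s^{-1}(0)$ generate a commutative von Neumann algebra. Choose a single generator $h$ of it with $I\leq h\leq2I$, and define
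$$Y(g(0))=\lambda_gh\lambda_g^* .$$
This is a parameter, and $\lambda$ satisfies \eqref{sym}. The von Neumann algebra generated by its values contains $\lambda(G)$, since the conjugates of the rotations generate $G$. It contains $L^\infty(G)$, since the functions $s\mapsto s^{-1}(z)$ separate points. Hence $N(Y)=\mathbb C I$, and $T_Y$ is an irreducible homogeneous contraction. Its associated representation contains $D\otimes\lambda$ acting on $\mathbb A^{(2)}\otimes L^2(G)$. By Fell's absorption principle this is an infinite multiple of $\lambda$.

Following \cite{KM}, we now conjugate a direct sum by a triangular operator which commutes with the group.

\begin{Theorem}\label{halmos}
Let $S$ be an operator with spectrum in $\overline\D$ and $\sup_g\|g(S)\|<\infty$. There is an irreducible homogeneous operator $T$ such that
$$\tfrac14\|f(T)\|\leq\max\Big\{\sup_{z\in\D}\|f(z)\|,\ \sup_{g\in G}\|f(g(S))\|\Big\}\leq4\|f(T)\|$$
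for all matrix-valued polynomials $f$. In particular, there is an irreducible homogeneous operator which is polynomially bounded but not similar to a contraction.
\end{Theorem}

\begin{proof}
Let $J_n$ be the nilpotent Jordan block of size $n$ and put $S_1=\bigoplus_nS\otimes J_n$. If $f$ is holomorphic near $\overline\D$, the operators $f(S\otimes J_n)$ are the finite sections of the Laurent operator with symbol $f(\zeta S)$. So $\|f(S_1)\|=\sup_{\zeta\in\T}\|f(\zeta S)\|$. It follows that
$$R=\int_G^\oplus s(S_1)\,ds$$
is bounded and that $\|f(R)\|=\sup_g\|f(g(S))\|$. Its spectrum lies in $\overline\D$, because for $|a|<1$ the function $(1-\bar az)^{-1}$ is a linear combination of $1$ and an element of $G$. A multiple of $\lambda$ is associated with $R$. Since $s(S\otimes J_n)$ has spectrum $\{s(0)\}$, the operator $R^*$ has no eigenvalues.

There is a largest reducing subspace on which $R$ is a contraction. Its orthogonal complement $\mathcal E$ is the range of the central support of $(R^*R-I)_+$ in the von Neumann algebra generated by $R$. These subspaces are the same for every $g(R)$, so they are invariant under $G$. Let $R_1=R|_{\mathcal E}$, and choose an isometry $L:\mathcal E\to\cH_Y$ intertwining the representations. Put
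$$T=\begin{pmatrix}I&L^*\\0&I\end{pmatrix}\begin{pmatrix}R_1&0\\0&T_Y\end{pmatrix}\begin{pmatrix}I&-L^*\\0&I\end{pmatrix}
=\begin{pmatrix}R_1&L^*T_Y-R_1L^*\\0&T_Y\end{pmatrix}.$$
The triangular factors commute with $G$, so $T$ is homogeneous. They have norm at most $2$. By Proposition \ref{similar} and von Neumann's inequality, $\|f(T_Y)\|=\sup_\D\|f\|$, and this dominates the contribution of the discarded summand of $R$. The stated estimates follow.

Let $e$ be a projection commuting with $T$. Its lower left entry $X$ satisfies $XR_1=T_YX$. So $X^*$ annihilates every eigenvector of $T_Y^*$, and $X=0$. Thus $e=e_1\oplus e_2$ with $e_1\in N(R_1)$ and $e_2\in N(T_Y)$. Replacing $e$ by $I-e$ if necessary, we have $e_2=0$. Then $e_1(L^*T_Y-R_1L^*)=0$, so $e_1R_1=e_1L^*T_YL$ is a contraction. By the choice of $\mathcal E$, $e_1=0$. Hence $T$ is irreducible.

For the last statement, let $S$ be polynomially bounded and not similar to a contraction; such operators exist by Pisier's theorem \cite{Pi}. Then $T$ is polynomially bounded. If $T$ were similar to a contraction, then $\|f(S)\|\leq c\sup_\D\|f\|$ would hold for all matrix-valued polynomials. By Paulsen's theorem \cite{Pa}, this would make $S$ similar to a contraction.
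\end{proof}

\section{The rotation group}
We now show that the obstruction of Section 3 never occurs for rotations. The special property of the circle that we need is the following variant of the familiar fact that it acts ergodically only on commutative algebras (cf.\ \cite{OPT}).

\begin{Lemma}\label{circle}
Let $\alpha$ be a continuous action of $\T$ on a von Neumann algebra $\mathcal B$. If all fixed elements are central, then $\mathcal B$ is commutative.
\end{Lemma}

\begin{proof}
Let $\mathcal B_m=\{x:\alpha_\zeta(x)=\zeta^mx\text{ for all }\zeta\}$. If $x\in\mathcal B_m$, then $x^*x$ and $xx^*$ are central. Hence $(xx^*)^2=(x^*x)(xx^*)=(x^*x)^2$, and $x$ is normal.

We show by induction on $m+n$ that $x\in\mathcal B_m$ and $y\in\mathcal B_n$ commute when $0\leq m\leq n$. This is clear for $m=0$. For $m>0$, the element $x^*y\in\mathcal B_{n-m}$ commutes with $x$ by the induction hypothesis. So $x^*(xy-yx)=0$, and the support $c$ of $xx^*$ annihilates $xy-yx$. But $c$ is central and $cx=x$. Thus $xy=yx$.

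By Fuglede's theorem $x^*$ also commutes with $y$. The $\mathcal B_m$, $m\in\mathbb Z$, span a weakly dense subspace, so the lemma follows.
\end{proof}

Let $T$ be circular. Its tensor product with the bilateral shift is a block shift, and it equals $\int_\T^\oplus\zeta T\,d\zeta$. By (S), this is equivalent to $T\otimes I$ on $\cH\otimes\ell^2$. So {\em $T\otimes I$ is strongly circular}. The difficulty is to return to the original multiplicity.

\begin{Proposition}\label{piece}
Let $T$ be a circular operator on $\cH\neq0$ such that $N(T)$ is a finite von Neumann algebra. Then the restriction of $T$ to some non-zero reducing subspace is strongly circular.
\end{Proposition}

\begin{proof}
Let $U$ be a continuous representation of $\T$ satisfying \eqref{hom} for $T\otimes I$. It induces an action $\alpha=\Ad U$ on
$$\mathcal N=N(T\otimes I)=N(T)\,\overline\otimes\,B(\ell^2).$$
Let $\mathcal F$ be the fixed algebra, $\mathcal Z$ the centre of $\mathcal N$, and $\mathcal Z_0=\mathcal Z\cap\mathcal F$. We write $z(e)$ for the central support of a projection $e$ in $\mathcal N$; it lies in $\mathcal Z_0$ if $e\in\mathcal F$. Let $p$ be the projection onto the first copy of $\cH$. Then $z(p)=I$, and $\alpha_\zeta(p)\sim p$ by \eqref{summand}.

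Every projection of $\mathcal F$ gives a strongly circular summand of $T\otimes I$. So it is enough to find a non-zero projection $e\in\mathcal F$ with $e\precsim p$. Assume that there is none.

Let $e\in\mathcal F$ be a projection. The largest central projection $c$ with $ce\precsim p$ is invariant, because $\alpha_\zeta(p)\sim p$. Hence $ce=0$, and the comparison theorem gives
\begin{equation}\label{lower}
z(e)p\precsim e .
\end{equation}

By averaging, choose an invariant faithful normal state $\varphi$ on $\mathcal Z$. Since $N(T)$ is finite, there is a unique normal trace $\tau$ on $\mathcal N$ with $\tau(cp)=\varphi(c)$ for $c\in\mathcal Z$. As $\alpha_\zeta(p)\sim p$, the trace $\tau\circ\alpha_\zeta$ has the same property, so $\tau$ is invariant. The average of $\alpha_\zeta(p)$ over $\T$ is then a positive element of $\mathcal F$ of trace $1$. It has a non-zero spectral projection of finite trace. Together with \eqref{lower}, this shows that
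$$m=\inf\Big\{\frac{\tau(e)}{\varphi(z(e))}: e\in\mathcal F\text{ a non-zero projection}\Big\}$$
satisfies $1\leq m<\infty$.

Choose $e$ for which the quotient is less than $2m$. The functional $c\mapsto\tau(ce)$ on $\mathcal Z_0$ has a density with respect to $\varphi$, and this density is less than $2m$ on a non-zero part of $z(e)$. Cutting $e$ down to that part, we may assume that
\begin{equation}\label{small}
\tau(ce)<2m\,\varphi(c)\quad\text{for all projections }c\in\mathcal Z_0\text{ with }0\neq c\leq z(e).
\end{equation}
Let $f\leq e$ be a projection of $\mathcal F$ and put $c=z(f)z(e-f)$. Both $cf$ and $c(e-f)$ have central support $c$. So $\tau(ce)\geq2m\,\varphi(c)$, and $c=0$ by \eqref{small}. Therefore $f=z(f)e$.

Thus the fixed algebra $e\mathcal Fe$ of $e\mathcal Ne$ is central. By Lemma \ref{circle}, $e$ is an abelian projection of $\mathcal N$. Since $z(p)=I$, this implies $e\precsim p$, contrary to our assumption.
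\end{proof}

Gellar's conjecture now follows by exhaustion.

\begin{Theorem}\label{gellar}
Every circular operator on a separable Hilbert space is strongly circular. In particular, every homogeneous operator is a block shift.
\end{Theorem}

\begin{proof}
Let $T$ be circular and choose unitaries $U_\zeta$ satisfying \eqref{hom}. They commute with the largest finite central projection of $N(T)$. So we may assume that $N(T)$ is either properly infinite or finite. In the first case $T\cong T\otimes I$, which is strongly circular.

In the second case, take a maximal orthogonal family of non-zero projections of $N(T)$ giving strongly circular summands, and let $e$ be its sum. Then $T_e$ is strongly circular, so $U_\zeta eU_\zeta^*\sim e$ by \eqref{summand}. In a finite algebra, equivalent projections have equivalent complements. By \eqref{summand} again, $T_{I-e}$ is circular, and $N(T_{I-e})=(I-e)N(T)(I-e)$ is finite. Proposition \ref{piece} and maximality give $e=I$.
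\end{proof}

\begin{thebibliography}{99}

\bibitem{AHHK} W.~Arveson, D.~Hadwin, T.~Hoover and E.~Kymala, \emph{Circular operators}, Indiana Univ. Math. J. \textbf{33} (1984), 583--595.

\bibitem{BHM} B.~Bagchi, S.~Hazra and G.~Misra, \emph{A product formula for homogeneous characteristic functions}, arXiv:1907.04038.

\bibitem{BM1} B.~Bagchi and G.~Misra, \emph{Homogeneous operators and projective representations of the M\"obius group: a survey}, Proc. Indian Acad. Sci. Math. Sci. \textbf{111} (2001), 415--437.

\bibitem{BM2} B.~Bagchi and G.~Misra, \emph{The homogeneous shifts}, J. Funct. Anal. \textbf{204} (2003), 293--319.

\bibitem{CT} A.~Connes and M.~Takesaki, \emph{The flow of weights on factors of type III}, T\^ohoku Math. J. \textbf{29} (1977), 473--575.

\bibitem{Ge} R.~Gellar, \emph{Circularly symmetric normal and subnormal operators}, J. Analyse Math. \textbf{32} (1977), 93--117.

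\bibitem{GKT} S.~Ghara, S.~Kumar and S.~Trivedi, \emph{Circular operators and their strong circularity}, arXiv:2606.29229.

\bibitem{H} S.~Hazra, \emph{Homogeneous $2$-shifts}, arXiv:1711.01805.

\bibitem{KM} A.~Kor\'anyi and G.~Misra, \emph{A classification of homogeneous operators in the Cowen--Douglas class}, announcement, arXiv, January 2009; full version in Adv. Math. \textbf{226} (2011), 5338--5360.

\bibitem{Ma} G.~W.~Mackey, \emph{Unitary representations of group extensions I}, Acta Math. \textbf{99} (1958), 265--311.

\bibitem{MS} G.~Misra and S.~Shyam Roy, \emph{On the irreducibility of a class of homogeneous operators}, arXiv:math/0611631.

\bibitem{OPT} D.~Olesen, G.~K.~Pedersen and M.~Takesaki, \emph{Ergodic actions of compact abelian groups}, J. Operator Theory \textbf{3} (1980), 237--269.

\bibitem{OP} N.~Ozawa and S.~Popa, \emph{On a class of ${\rm II}_1$ factors with at most one Cartan subalgebra}, Ann. of Math. \textbf{172} (2010), 713--749.

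\bibitem{Pa} V.~I.~Paulsen, \emph{Every completely polynomially bounded operator is similar to a contraction}, J. Funct. Anal. \textbf{55} (1984), 1--17.

\bibitem{Pi} G.~Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. \textbf{10} (1997), 351--369.

\bibitem{Su} C.~E.~Sutherland, \emph{Cohomology and extensions of von Neumann algebras II}, Publ. Res. Inst. Math. Sci. \textbf{16} (1980), 135--174.

\bibitem{Ta} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, New York, 1979.

\bibitem{VDN} D.~V.~Voiculescu, K.~J.~Dykema and A.~Nica, \emph{Free random variables}, CRM Monograph Series 1, Amer. Math. Soc., Providence, 1992.

\end{thebibliography}
\end{document}
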